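\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem,microtype}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\OO}{\mathrm O}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\m}{\mathfrak m}
\newcommand{\Mb}{\overline M}
\newcommand{\Isom}{\operatorname{Isom}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\title{Shortest Loops and the Normal Homogeneous\\ Counterexamples to Wolf's Homogeneity Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
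\begin{document}
\maketitle

\begin{abstract}
Yan and Zhang showed that certain oriented real flag manifolds with the normal metric carry a Clifford--Wolf involution with nonhomogeneous quotient, and they computed the cohomogeneity of that quotient. Their proof depends on a structure theorem for isometry groups of normal homogeneous spaces. We give a short elementary proof of their full theorem in which no isometry group is computed. The equality case of the displacement estimate lists the shortest noncontractible loops of the quotient. These loops single out certain subsets, and the distances to those subsets determine the orbits of the connected isometry group.
\end{abstract}

\section{Introduction and the main theorem}

A \emph{Clifford--Wolf (CW) transformation} of a connected Riemannian manifold $M$ is an isometry that moves all points by the same distance, called its \emph{displacement}. A group consisting of such isometries is a \emph{CW subgroup} of $\Isom(M)$.

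Let $M$ be simply connected and homogeneous, and let $M\to\Gamma\backslash M$ be a Riemannian covering. Wolf observed that $\Gamma$ must be a CW subgroup if $\Gamma\backslash M$ is homogeneous, and his \emph{Homogeneity Conjecture} is the converse statement. It is true for symmetric spaces \cite{WolfSym} and for several other classes, which are surveyed in \cite{WolfSurvey}. Xu and Deng \cite{XuDeng} disproved it with left-invariant metrics on $\mathrm{Sp}(2)$. Yan and Zhang \cite{YZ} then gave counterexamples with normal homogeneous metrics, and these are the subject of this note.

To describe them, let $\R^N=V_1\oplus\cdots\oplus V_q$ be an orthogonal sum, with $q$ odd and $d_i=\dim V_i\ge1$. Put
\[
 H=\SO(V_1)\times\cdots\times\SO(V_q),\qquad M=\SO(N)/H.
\]
The form $Q(X,Y)=-(N-2)\tr(XY)$ on $\so(N)$ gives $\SO(N)$ a bi-invariant metric. The \emph{normal metric} on $M$ is the one for which $\SO(N)\to M$ is a Riemannian submersion. Fix a unit vector $u$, with reflection $r_u=I-2uu^T$, and a matrix $w=\diag(w_1,\dots,w_q)$ whose blocks $w_i\in\OO(V_i)$ all have determinant $-1$. As $w$ normalizes $H$ and $\det r_u=\det w=-1$, the formula
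\[
 f(xH)=r_uxwH
\]
defines a map $f\colon M\to M$. Finally, let $V_0$ be the sum of the one-dimensional blocks $V_i$, and let $t=\dim V_0$.

\begin{theorem}[Yan--Zhang {\cite[Theorem~1.1]{YZ}}]\label{thm:main}
Let $N\ge4$, let $q\ge3$ be odd, and suppose that some $d_i\ge2$.
\begin{enumerate}[label=(\roman*),leftmargin=2.1em]
\item $M$ is compact, connected and simply connected, and $f$ is an involutive isometry with constant displacement
\[
 \delta=\pi\sqrt{(N-2)(q-1)}.
\]
Thus $\Gamma=\{1,f\}\cong\Z_2$ is a freely acting CW subgroup.
\item The quotient $\Mb=\Gamma\backslash M$ is not homogeneous. The cohomogeneity of $\Isom(\Mb)^0$ on $\Mb$, that is, the dimension of the orbit space, is $q-1$ if $t=0$ and $q-t$ if $t>0$.
\end{enumerate}
\end{theorem}

The difficulty lies in (ii), where one must exclude isometries that are not visible in the construction. Yan and Zhang do this by finding $\Isom(M)^0$. They prove that $M$ is de Rham irreducible, with a separate argument for $N=4$, and that its curvature is not constant. They then apply a theorem of Reggiani \cite[Corollary~1.3]{Reggiani}, which rests on the skew-torsion holonomy theorem through \cite{OR}. After that they compute the kernel of the resulting action and the centralizer of $f$.

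We need none of these steps. All shortest noncontractible loops in $\Mb$ have length $\delta$, but some points have more of them than others. This already rules out homogeneity, and one distance computation then gives the cohomogeneity. Apart from linear algebra, we use only basic facts on fundamental groups, the Hopf--Rinow theorem, and the form of geodesics in a normal homogeneous space. The argument finds the orbits of $\Isom(\Mb)^0$. It does not identify the group itself, which \cite{YZ} does in addition to Theorem~\ref{thm:main}.

Several ingredients are borrowed. The eigenvalue count and the extremal reflections in Section~2 come from \cite{YZ}, as do the visible isometries and their invariants in Theorem~\ref{thm:orbits}. Describing minimal geodesics by complex structures goes back to the proof of Bott periodicity; see \cite[\S24]{Milnor}. What we add is the classification of the shortest loops and its use as an isometry invariant.

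Section~2 finds all minimal geodesics from a point to its image under $f$ and proves part (i). Section~3 proves part (ii). Section~4 illustrates the invariant on Stiefel and full flag manifolds.

\section{Minimal geodesics and proof of Theorem 1.1 (i)}

For $a,b\in\R^N$ write $a\wedge b=ab^T-ba^T$. For subspaces $A,A'$, let $A\wedge A'$ be the span of the matrices $a\wedge b$ with $a\in A$, $b\in A'$. The orthogonal complement of the Lie algebra of $H$ is
\[
 \m=\bigoplus_{1\le i<j\le q}V_i\wedge V_j.
\]
The geodesics starting at $xH$ are the curves $s\mapsto xe^{sX}H$ with $X\in\m$, and taking the initial velocity is a linear isometry $\m\to T_{xH}M$ \cite[Chapter~X, \S\S2--3]{KN}. We parametrize geodesic segments by $[0,1]$, so that the length is $\|X\|=Q(X,X)^{1/2}$. If $\lambda_1,\dots,\lambda_N$ are the complex eigenvalues of $X$, then
\begin{equation}\label{eq:norm}
 \|X\|^2=(N-2)\sum_k|\lambda_k|^2 .
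\end{equation}

For a subspace $U$, let $\sigma_U$ be the map equal to $-1$ on $U$ and to $1$ on $U^\perp$. A \emph{complex structure on $U$} means a skew-symmetric matrix $J$ that vanishes on $U^\perp$ and satisfies $J^2=-1$ on $U$. It lies in $U\wedge U$, and $e^{\pi J}=\sigma_U$. A \emph{transversal} is a subspace $W=\ell_1\oplus\cdots\oplus\ell_q$, where each $\ell_i$ is a line in $V_i$. Every vector lies in some transversal.

\begin{proposition}\label{prop:geodesics}
Let $x\in\SO(N)$ and $v=x^{-1}u$. The distance from $xH$ to $f(xH)$ is $\delta$. The minimal geodesics between these points are exactly the curves $xe^{s\pi J}H$, where $J$ is a complex structure on $W\cap v^\perp$ for some transversal $W$ containing $v$.
\end{proposition}

\begin{proof}
Since $x^{-1}r_ux=r_v$, the geodesic given by $X\in\m$ ends at $f(xH)$ if and only if
\begin{equation}\label{eq:end}
 S:=r_ve^X\in wH.
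\end{equation}
The coset $wH$ consists of the block diagonal orthogonal matrices whose blocks all have determinant $-1$.

First let $W\ni v$ be a transversal. The space $U=W\cap v^\perp$ has even dimension $q-1$, so it has complex structures. For any such $J$, the matrix $X=\pi J$ lies in $W\wedge W\subset\m$, has norm $\delta$ by \eqref{eq:norm}, and satisfies $r_ve^X=r_v\sigma_U=\sigma_W\in wH$.

Now let $X$ be any solution of \eqref{eq:end}. An orthogonal matrix of determinant $-1$ has the eigenvalue $-1$, so $S=-1$ on some transversal $W$. Hence $e^X=r_vS$ equals $-1$ on $U=W\cap v^\perp$, and $\dim U\ge q-1$. Counted with multiplicity, at least $q-1$ eigenvalues of $X$ are therefore odd multiples of $\pi\sqrt{-1}$, and \eqref{eq:norm} gives $\|X\|\ge\delta$.

If $\|X\|=\delta$, then $X$ has exactly $q-1$ nonzero eigenvalues, all equal to $\pm\pi\sqrt{-1}$. So $X/\pi$ is a complex structure on the $(q-1)$-dimensional space $\ker(e^X+I)$. This space contains $U$, hence equals $U$. Then $S=r_v\sigma_U=\sigma_{U\oplus\R v}$. Since $S=-1$ on the $q$-dimensional space $W$, we get $W=U\oplus\R v$, so $v\in W$.
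\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} (i)]
The manifold $M$ is compact and connected because $\SO(N)$ is. The connected group $H$ contains the rotations of a plane, and this circle generates $\pi_1(\SO(N))$. The homotopy sequence of $\SO(N)\to M$ therefore gives $\pi_1(M)=1$. The map $x\mapsto r_uxw$ preserves the metric of $\SO(N)$ and permutes the cosets $xH$, so $f$ is an isometry. Also $f^2=1$, because $w^2\in H$. By Proposition~\ref{prop:geodesics}, $f$ moves every point by $\delta>0$.
\end{proof}

\section{Shortest loops and nonhomogeneity}

Let $p\in\Mb$ be represented by $x\in\SO(N)$. Write $v_i$ for the orthogonal projection of $v=x^{-1}u$ to $V_i$, $0\le i\le q$. Replacing $x$ by $xh$ with $h\in H$, or by $r_uxw$, replaces $v$ by $h^{-1}v$, or by $-w^{-1}v$. Both changes preserve each $|v_i|$. They also fix $v_0$, since $h=1$ and $w=-1$ on $V_0$. Thus $v_0$ and
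\[
 \rho_i(p)=|v_i|\qquad(1\le i\le q)
\]
are continuous functions on $\Mb$. Put
\[
 Z(p)=\{i\ge1:\rho_i(p)=0\},\qquad B=\{i:d_i\ge2\},\qquad G=\Isom(\Mb)^0.
\]

Consider the shortest noncontractible geodesic loops based at $p$, and let $\mu(p)$ be the dimension of the subspace of $T_p\Mb$ spanned by their initial velocities. By its definition, \emph{$\mu$ is invariant under every isometry of $\Mb$.}

\begin{proposition}\label{prop:mu}
List the numbers $d_i$, $i\in Z(p)$, and append ones to obtain a list $n_1,\dots,n_{q-1}$. Then
\[
 \mu(p)=\sum_{j<k}n_jn_k .
\]
\end{proposition}

\begin{proof}
As $M$ is the universal cover of $\Mb$, the loops in question are the projections of the minimal geodesics from $xH$ to $f(xH)$. The complex structures on an even-dimensional space $U$ span $U\wedge U$. Indeed, if $a,b\in U$ are orthonormal and $J'$ is a complex structure on their orthogonal complement in $U$, then $J'\pm a\wedge b$ are complex structures on $U$ with difference $2\,a\wedge b$. By Proposition~\ref{prop:geodesics}, $\mu(p)$ is therefore the dimension of the sum of the spaces $U\wedge U$, where $U=W\cap v^\perp$ and $W$ runs over the transversals containing $v$.

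In such a transversal, $\ell_i=\R v_i$ for $i\notin Z(p)$, while $\ell_i$ is arbitrary for $i\in Z(p)$. Hence
\[
 U=U_0\oplus\bigoplus_{i\in Z(p)}\ell_i,
 \qquad\text{where}\quad U_0=v^\perp\cap\bigoplus_{i\notin Z(p)}\R v_i .
\]
Split $U_0$ into $q-1-|Z(p)|$ orthogonal lines. Together with the blocks $V_i$, $i\in Z(p)$, they form mutually orthogonal spaces $A_1,\dots,A_{q-1}$ of dimensions $n_1,\dots,n_{q-1}$. The spaces $U$ are precisely the sums of one line from each $A_j$. So the spaces $U\wedge U$ add up to $\bigoplus_{j<k}A_j\wedge A_k$, which has the stated dimension.
\end{proof}

Since $q-1\ge2$, the sum in Proposition~\ref{prop:mu} is strictly increasing in each $n_j$. Consequently
\begin{equation}\label{eq:strict}
 Z(p')\subset Z(p)\ \text{ and }\ Z(p')\cap B\ne Z(p)\cap B
 \quad\Longrightarrow\quad \mu(p')<\mu(p).
\end{equation}

\begin{corollary}\label{cor:invariant}
The manifold $\Mb$ is not homogeneous. For each $i\in B$, the set $\Sigma_i=\{p:\rho_i(p)=0\}$ is $G$-invariant.
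\end{corollary}

\begin{proof}
Every unit vector occurs as $v$, so there are points $p',p$ with $Z(p')=\emptyset$ and $Z(p)\cap B\ne\emptyset$. By \eqref{eq:strict}, $\mu$ is not constant, which proves the first claim.

For any $p$, continuity of the $\rho_i$ gives $Z(p')\subset Z(p)$ for all $p'$ near $p$. If $p'$ also lies in the orbit $Gp$, then $\mu(p')=\mu(p)$, and \eqref{eq:strict} forces $Z(p')\cap B=Z(p)\cap B$. Thus $Z\cap B$ is locally constant on each orbit. Orbits of $G$ are connected, so it is constant on each of them.
\end{proof}

\begin{lemma}\label{lem:distance}
For $i\in B$ we have $d(p,\Sigma_i)=\kappa\arcsin\rho_i(p)$, where $\kappa=\sqrt{2(N-2)}$. In particular, $\rho_i$ is $G$-invariant.
\end{lemma}

\begin{proof}
The angle $\theta=\arcsin\rho_i(p)$ is the distance in the unit sphere from $v$ to $V_i^\perp$. Along the geodesic from $p$ given by $X\in\m$, the vector $v$ moves as $e^{-sX}v$. Its speed is at most $\max_k|\lambda_k|$, which is at most $\|X\|/\kappa$ by \eqref{eq:norm}, because nonzero eigenvalues come in conjugate pairs. So a geodesic from $p$ to $\Sigma_i$ has length at least $\kappa\theta$.

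For the reverse inequality, write $v=a\sin\theta+b\cos\theta$ with unit vectors $a\in V_i$ and $b\in V_i^\perp$. Then $X=\theta\,a\wedge b$ lies in $\m$, has norm $\kappa\theta$, and satisfies $e^{-X}v=b$. Its geodesic therefore ends in $\Sigma_i$. The last assertion follows from Corollary~\ref{cor:invariant}.
\end{proof}

If $t\ge2$, put $\rho_0=|v_0|$. If $t=1$, identify $V_0$ isometrically with $\R$ and put $\rho_0=v_0$, keeping the sign. Let $\rho$ be the map on $\Mb$ with coordinates $\rho_i$, $i\in B$, together with $\rho_0$ when $t>0$. The squares of these coordinates sum to $1$.

\begin{theorem}\label{thm:orbits}
The orbits of $G$ on $\Mb$ are the fibers of $\rho$.
\end{theorem}

\begin{proof}
On an orbit, each $\rho_i$ with $i\in B$ is constant by Lemma~\ref{lem:distance}. When $t>0$, it follows that $\rho_0^2$ is constant, and then so is $\rho_0$, as the orbit is connected.

Conversely, let $a\in\SO(N)$ fix $u$, and let $c\in\SO(V_0)$, extended by the identity on $V_0^\perp$. Then $a$ commutes with $r_u$, and $c$ commutes with $H$ and $w$. So $xH\mapsto axc^{-1}H$ is an isometry that descends to $\Mb$. It belongs to $G$, because the pairs $(a,c)$ form a connected group.

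Suppose that $x$ and $y$ represent points with the same value of $\rho$. Since $\SO(d)$ is transitive on spheres for $d\ge2$, there are $h\in H$ and $c\in\SO(V_0)$ with $y^{-1}u=chx^{-1}u$. Then $a=ychx^{-1}$ fixes $u$, and $axc^{-1}H=yH$. So the two points lie in one orbit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} (ii)]
Nonhomogeneity is part of Corollary~\ref{cor:invariant}. By Theorem~\ref{thm:orbits} and compactness, $\rho$ induces a homeomorphism from $G\backslash\Mb$ onto $\rho(\Mb)$. Let $k$ be the number of coordinates of $\rho$, so that $k=q$ if $t=0$ and $k=q-t+1$ if $t>0$. Since $v$ ranges over all unit vectors, $\rho(\Mb)$ is the part of the unit sphere of $\R^k$ on which the coordinates defined as norms are nonnegative. Its dimension is $k-1$, as claimed.
\end{proof}

\section{Stiefel and full flag examples}

The proof is complete. We close by evaluating $\mu$ on two of the families in \cite[Section~4]{YZ}.

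\paragraph{Stiefel manifolds.}
Take one block of dimension $d\ge2$ and $k$ blocks of dimension one, with $k\ge2$ even. Then $M$ is the manifold of orthonormal $k$-frames in $\R^{d+k}$, and the cohomogeneity of $\Mb$ is one. Proposition~\ref{prop:mu} gives $\mu=\binom k2+(k-1)(d-1)$ at the frames whose span contains $u$, and $\mu=\binom k2$ at all others. For $d=k=2$, a point of the first kind has a circle of shortest noncontractible loops, while any other point has a single such loop and its reverse.

\paragraph{Full flag manifolds.}
Take $n$ blocks of dimension two, with $n\ge3$ odd, so that $M=\SO(2n)/T^n$. The functions $\rho_i^2$ identify the orbit space with an $(n-1)$-simplex. On an open face of codimension $j$ we have $\mu=\binom{n-1+j}{2}-j$. For $\SO(6)/T^3$, the invariant thus equals $1$ inside the triangle, $2$ on its open edges and $4$ at its vertices.

\end{document}
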